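\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title{Matrix partition problems with lists of size three are polynomial or NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{claim}{Claim}[section]
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\Top}{\operatorname{top}}

\begin{document}
\maketitle

\begin{abstract}
A symmetric matrix $M$ over $\{0,1,\ast\}$ prescribes which pairs of classes in a vertex partition of a graph must be completely joined, and which must have no edges between them. In the list $M$-partition problem each vertex also has a list of the classes it may join. Feder and Hell showed that every such problem is NP-complete or solvable in quasi-polynomial time, and it is open whether quasi-polynomial can be replaced by polynomial.

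Here we make this replacement, for every matrix $M$, when the lists have size at most three, and we give an algebraic criterion separating the two cases. This is the first list size for which the problem does not reduce to 2-satisfiability, and it includes both 3-colouring and the stubborn problem. We deduce a dichotomy with unrestricted lists for two infinite classes of matrices. We also give a polynomial algorithm, for lists of any size, whenever the constraint satisfaction problems contained in $M$ have min orderings.
\end{abstract}

\section{Introduction}
Fix a symmetric matrix $M$ over $\{0,1,\ast\}$, with rows and columns indexed by a set $D$. An $M$-partition of a graph $G$ gives each vertex $v$ a value $t(v)\in D$ so that distinct vertices $u$ and $v$ are adjacent if $M_{t(u)t(v)}=1$ and non-adjacent if $M_{t(u)t(v)}=0$. In the list $M$-partition problem we are given $G$ and a list $L(v)\subseteq D$ for each vertex, and we also require $t(v)\in L(v)$. Feder, Hell, Klein and Motwani~\cite{FHKM} introduced these problems as a common setting for colourings, homomorphisms and the decompositions arising in the study of perfect graphs.

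A central open question is whether each of these problems is either polynomial or NP-complete; see the survey by Hell~\cite{Hell}. Montgomery~\cite{Mont} showed that almost all matrices with no $\ast$ on the diagonal give NP-complete problems, so the difficulty lies in the exceptional matrices. Cameron, Eschen, Ho\`ang and Sritharan~\cite{CEHS} classified the list problems for matrices of order four, apart from the `stubborn' problem, which Cygan, Pilipczuk, Pilipczuk and Wojtaszczyk~\cite{CPPW} later showed to be polynomial. Polynomial algorithms are known for some infinite families of matrices~\cite{FHKS,BG}. Dichotomies are known for the list counting problem~\cite{GGMRY} and for the sandwich problem~\cite{BG}.

The strongest general result on the list problem is due to Feder and Hell~\cite{FH}. Call a family $\LL$ of subsets of $D$ \emph{pure} if, for all $A,B\in\LL$, possibly equal, the submatrix with rows $A$ and columns $B$ does not contain both a $0$ and a $1$. If the lists come from a pure family, then any pair of vertices can be left unconstrained, by joining them or not as appropriate, and we have an ordinary constraint satisfaction problem. Feder and Hell covered the solutions of any $n$-vertex instance by $n^{O(\log n)}$ instances with pure lists. With Bulatov's dichotomy for conservative constraints~\cite{Bul}, this shows that every list problem is NP-complete or quasi-polynomial.

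No polynomial covering of this kind exists, even with lists of size three. Indeed, take one clique, one independent set and one unrestricted class. A covering by instances with pure lists then gives a family of cuts separating each clique from each independent set disjoint from it, a connection studied by Bousquet, Lagoutte and Thomass\'e~\cite{BLT}. G\"o\"os~\cite{Goos} showed that such a family may need superpolynomial size, and Pabbaraju~\cite{Pab} recently showed that it may need size $n^{\Omega(\log n)}$.

We will show that, with lists of size three, the pure families nevertheless determine the complexity. We call a pure family \emph{tame} if its constraint satisfaction problem has the operations which Bulatov's theorem requires; the precise definition is in Section~\ref{secdefs}.

\begin{theorem}\label{main}
Let $M$ be any symmetric matrix over $\{0,1,\ast\}$. If every pure family of sets of size at most three is tame, then the list $M$-partition problem with lists of size at most three is polynomial. Otherwise, it is NP-complete.
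\end{theorem}

With lists of size two the problem is an instance of 2-satisfiability. Lists of size three already capture the stubborn problem, as one of its four classes can be deleted from any list containing a certain other class. Note that there is no restriction on the order of $M$, and that different pure families may be tame for incompatible reasons.

Theorem~\ref{main} has consequences for unrestricted lists. Suppose $M$ has no $\ast$ on the diagonal, and let $A$ and $B$ be the principal submatrices on the rows with diagonal entry $0$ and $1$ respectively. The matrix is \emph{friendly} if neither $A$ nor $B$ contains a $\ast$. Let $M_i$ be $M$ with row and column $i$ removed. Feder, Hell and Xie~\cite{FHX} showed that a friendly matrix has a polynomial partition problem if each $M_i$ does and neither $A$ nor $B$ has three equal rows. The second part of the following corollary treats the next case for the list problem.

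\begin{corollary}\label{cor}
Suppose $M$ has no $\ast$ on the diagonal. The list $M$-partition problem is polynomial or NP-complete if either
\begin{enumerate}[i)]
\item every $4\times4$ principal submatrix of $M$ contains both a $0$ and a $1$, or
\item $M$ is friendly, neither $A$ nor $B$ has four equal rows, and each $M_i$ has a polynomial list partition problem.
\end{enumerate}
\end{corollary}

One part of our method works for lists of any size. Say that a pure family $\LL$ has a \emph{min ordering} if $D$ can be linearly ordered so that, for all $A,B\in\LL$ and $e\in\{0,1\}$, the set $\{(a,b)\in A\times B:M_{ab}\in\{e,\ast\}\}$ is closed under taking coordinatewise minima.

\begin{theorem}\label{minord}
If every pure family has a min ordering, then the list $M$-partition problem is polynomial.
\end{theorem}

Like Feder and Hell, we branch so as to reduce by a constant factor a count of the vertices with troublesome lists. Their branching has $n$ cases, and we must make do with a bounded number. To do this we write down a 2-satisfiability formula which is satisfiable only if the instance has a solution. If the formula is unsatisfiable, we find that only a bounded number of short stretches of its contradictory cycle need to be examined (Lemma~\ref{branch}).

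We do not settle the dichotomy for arbitrary lists, or for the problem without lists. The bound of three is used in Section~\ref{secprops}, where we need each list to contain at most one troublesome pair of values.

\section{Definitions and notation}\label{secdefs}
The matrix $M$ is fixed throughout, and $m=|D|$. For $e\in\{0,1\}$, let $H_e=\{(a,b):M_{ab}\in\{e,\ast\}\}$. For distinct vertices $u$ and $v$, let $H_{uv}$ be $H_1$ if $uv$ is an edge and $H_0$ otherwise, and let $R_{uv}=H_{uv}\cap(L(u)\times L(v))$. A \emph{solution} of $(G,L)$ is an $M$-partition respecting the lists. For a binary relation $R$, let $R[A]=\{b:(a,b)\in R\text{ for some }a\in A\}$, and write $R[a]$ for $R[\{a\}]$.

\begin{defn}
For a pure family $\LL$, let $\Gamma(\LL)$ consist of all the unary relations on $D$ and the relations $H_e\cap(A\times B)$, with $e\in\{0,1\}$ and $A,B\in\LL$. The family is \emph{tame} if there are operations $f:D^2\to D$ and $g:D^3\to D$ which, applied coordinatewise, preserve each relation in $\Gamma(\LL)$, and for which each pair of values is of one of the following two kinds.
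\begin{itemize}
\item The pair is \emph{directed}: it can be written $\{a,b\}$ so that, on this pair, $f$ and $g$ return $b$ whenever some argument is $b$. We write $a\to b$, and call this an \emph{arc}.
\item The pair is \emph{undirected}: on this pair, $f$ returns its first argument and $g$ returns the majority value.
\end{itemize}
\end{defn}
As they preserve the unary relations, $f$ and $g$ always return one of their arguments.

\begin{lemma}\label{hard}
If a pure family $\LL$ is not tame, then the list $M$-partition problem is NP-complete, even if each list is a subset of a member of $\LL$.
\end{lemma}
\begin{proof}
Bulatov~\cite{Bul} showed that a constraint language containing all unary relations either has an NP-complete satisfaction problem, or has operations $f$ and $g$ as above with a third, affine, kind of pair also permitted. Kazda~\cite{Kaz}, extending work of Hell and Rafiey~\cite{HR}, showed that affine pairs do not occur when all the relations are unary or binary. Thus $\Gamma(\LL)$ has an NP-complete satisfaction problem.

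We reduce this to our problem as in~\cite{FH}. A variable in no binary constraint can be dealt with separately. For each other variable $v$, let $L(v)$ be the set of values permitted by its unary constraints, by any constraint on $(v,v)$, and by the sets $A$ or $B$ in its binary constraints. For distinct $u$ and $v$, at least one of $H_0$ and $H_1$ contains $L(u)\times L(v)$. We can therefore decide whether $uv$ is an edge so that $R_{uv}$ is exactly the conjunction of the constraints on $u$ and $v$.
\end{proof}

\begin{defn}
An instance is \emph{tidy} if, for all vertices $u$ and $v$, possibly equal, and all $c\in L(v)$, the entries $M_{ac}$ with $a\in L(u)$ do not include both $0$ and $1$.
\end{defn}
Any instance can be replaced by polynomially many tidy instances by choosing representatives, as in~\cite{FHKM}. For each value $c$, either delete $c$ from every list, or choose a vertex $v$, give it the list $\{c\}$, and delete from each other list $L(u)$ the values $a$ with $(a,c)\notin H_{uv}$. Shrinking lists preserves tidiness.

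Now fix a tidy instance $(G,L_0)$, and let $P$ be the set of pairs of distinct values which lie together in some list. Two pairs in $P$, possibly equal, \emph{conflict} if the submatrix with one pair as its rows and the other as its columns contains both $0$ and $1$. By tidiness, conflicting pairs can be written $\{a,b\}$ and $\{c,d\}$ with
\[
\{M_{ac},M_{bd}\}=\{0,1\}\quad\text{and}\quad M_{ad}=M_{bc}=\ast.
\]
Let $\sigma$ be a maximal subset of $P$ in which no pair conflicts with itself or with another. Each pair in $P\setminus\sigma$ then conflicts with itself or with a pair in $\sigma$. Let $\LL$ consist of the subsets of lists all of whose pairs are in $\sigma$. By tidiness, $\LL$ is pure. We assume that it is tame, and fix $f$ and $g$. Applying $f$ to $(a,c)$ and $(b,d)$ gives the following rule, which we will use constantly. Here $R$ is $H_0$, $H_1$ or some $R_{uv}$, and $\{a,b\},\{c,d\}\in\sigma$.
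\begin{equation}\label{F}
\text{If }a\to b,\quad (a,c),(b,d)\in R\quad\text{and}\quad(b,c)\notin R,\quad\text{then }c\to d.\tag{F}
\end{equation}

\begin{defn}
A \emph{system} consists of non-empty lists $L(v)\subseteq L_0(v)$ and, for each set $Y$ of one, two or three vertices, a set $S_Y$ of assignments of values to $Y$. We require that $S_v=L(v)$, that $S_{uv}\subseteq R_{uv}$, and that $S_Y$ is the projection of $S_{Y'}$ whenever $Y\subset Y'$. The system is \emph{sound} if each solution of $(G,L)$ restricts to a member of each $S_Y$.
\end{defn}
If these conditions fail, we can \emph{restore consistency} in polynomial time by repeatedly deleting offending values and assignments. This loses no solutions, and either gives a system or empties a list. Taking $S_{uu}$ to be equality on $L(u)$, in any system we have $S_{uw}[A]\subseteq S_{vw}[S_{uv}[A]]$ for all $u,v,w$ and $A$.

Given a system, we make each list into a graph. Begin with the pairs in $\sigma$ as the edges. Then repeatedly delete an edge $ab$ from $L(u)$ if there is some $v\ne u$ with $R_{uv}[a]=\{c\}$ and $R_{uv}[b]=\{d\}$, where $c$ and $d$ are distinct and non-adjacent in $L(v)$. Tracing these deletions back, we see that any distinct non-adjacent values $a,b\in L(u)$ have a \emph{source} $(w,x,y)$. By this we mean that $\{x,y\}\in P\setminus\sigma$, and that fixing the value of $u$ to be $a$ or $b$ and restoring consistency fixes the value of $w$ to be $x$ or $y$ respectively, unless it empties a list. Two members of $S_Y$ are \emph{adjacent} if, at each vertex, their values are equal or adjacent.

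\section{Properties of connected lists}\label{secprops}
We first show that a missing edge restricts the arcs around it.

\begin{lemma}\label{turn}
Let $a,\mu,b$ be distinct values in one list, with $\{a,\mu\},\{\mu,b\}\in\sigma$ and $\mu\to b$. Then $a\to\mu$ if either
\begin{enumerate}[i)]
\item $\{a,b\}\notin\sigma$, or
\item $a$ and $b$ are not adjacent, and every list is connected and has at most three values.
\end{enumerate}
\end{lemma}
\begin{proof}
i) Suppose $\{a,b\}$ conflicts with $\{c,d\}\in\sigma$, where $M_{ac}=\e$ and $M_{bd}=1-\e$. By tidiness, and as neither $\{a,\mu\}$ nor $\{\mu,b\}$ conflicts with $\{c,d\}$, we have $M_{\mu c}=M_{\mu d}=\ast$. The relation $H_\e$ contains $(\mu,d)$ and $(b,c)$ but not $(b,d)$, so $d\to c$ by~\eqref{F}. The relation $H_{1-\e}$ contains $(d,a)$ and $(c,\mu)$ but not $(c,a)$, so $a\to\mu$.

Otherwise $\{a,b\}$ conflicts with itself, and we will reach a contradiction. We have $M_{bb}=\e$ and $M_{aa}=1-\e$ for some $\e$, and $M_{ab}=M_{\mu\mu}=\ast$. If $M_{\mu b}=\ast$, then $H_{1-\e}$ contains $(\mu,b)$ and $(b,\mu)$ but not $(b,b)$, giving $b\to\mu$. Thus $\mu\to b$ implies $M_{\mu b}=\e$, and so $M_{\mu a}=\ast$ by tidiness. Now $H_{1-\e}$ contains $(\mu,\mu)$ and $(b,a)$ but not $(b,\mu)$, so $\mu\to a$. The same argument with $a$ in place of $b$ then gives $M_{\mu a}=1-\e$, a contradiction.

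ii) By part i), we may assume that $ab$ was deleted from the list, $L(u)$ say, and we use induction on the time of deletion. Suppose it was deleted because $R_{uv}[a]=\{c\}$ and $R_{uv}[b]=\{d\}$. Then $L(v)$ is a path $c,\nu,d$, and $R_{vu}[\nu]=\{\mu\}$. By~\eqref{F} we have $\nu\to d$, so $c\to\nu$ by induction, and so $a\to\mu$ by~\eqref{F} again.
\end{proof}

For the rest of this section we consider a sound system in which every list is connected and has at most three values. We describe a vertex by the shape of its list. A \emph{path} always has three values, two \emph{ends} and a \emph{middle}.

\begin{defn}
A list with at least two values is \emph{peaked}, with \emph{peak} $s$, if every other value is joined to $s$ by an arc directed into $s$, or if it is a path $a\to\mu\to s$. A list is \emph{forked}, with \emph{foot} $a$, if it is a triangle with $a\to b$, $a\to b'$ and $bb'$ undirected, or a path $a,\mu,b$ with $a\to\mu$ and $\mu b$ undirected. Any other list is \emph{level}. Let $\Top(v)$ consist of the peak, the two values other than the foot, or the whole list, in these three cases respectively.
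\end{defn}
By Lemma~\ref{turn}, a level list either has no arcs, or is a triangle in which each value has at most one arc in and at most one arc out. Call a non-empty set $U\subseteq L(v)$ \emph{closed} if each edge between $U$ and $L(v)\setminus U$ is an arc directed into $U$. In each of the three cases, we can walk from any value to any value in $\Top(v)$ without going against an arc. Therefore every closed set contains $\Top(v)$.

\begin{lemma}\label{peak}
If $u$ has peak $s$, then $\Top(v)\subseteq R_{uv}[s]$ for each $v\ne u$.
\end{lemma}
\begin{proof}
Write $R=R_{uv}$. We are done if $R[s]$ is closed, which follows from~\eqref{F} if every other value has an arc into $s$. Suppose then that $L(u)$ is a path $a\to\mu\to s$, and that $c\notin R[s]$ is adjacent to $d\in R[s]$ without $c\to d$.

By~\eqref{F}, $c\notin R[\mu]$, so $R_{vu}[c]=\{a\}$. By~\eqref{F} again, $d\notin R[\mu]$. Hence $R[\mu]=\{\nu\}$, where $\nu$ is the third value of $L(v)$. As the edge $cd$ was not deleted, $R_{vu}[d]\neq\{s\}$, so $d\in R[a]$. Now~\eqref{F} shows that each edge at $\nu$ is directed into $\nu$, and so $\Top(v)=\{\nu\}$. If $\nu\notin R[s]$, then $R[s]=\{d\}$. As the edge $\mu s$ was not deleted, $\nu$ is then adjacent to $d$, and~\eqref{F} gives $\nu\to d$, a contradiction.
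\end{proof}

Given a solution $t$, a \emph{move} is a pair $(u,b)$ where $u$ is not peaked and $t(u)\to b$ is an arc of $L(u)$. Note that $b$ is then adjacent to every other value of $L(u)$.

\begin{lemma}\label{move}
Let $(u,b)$ be a move and let $v\ne u$ be a vertex which is not peaked. Write $a=t(u)$, $c=t(v)$ and $R=R_{uv}$. Then one of the following holds.
\begin{enumerate}[i)]
\item $R[b]$ contains $d$ for every move $(v,d)$, and contains $c$ unless $c$ is the foot of $L(v)$.
\item There is a move $(v,d)$ with $R[b]=\{d\}$ and $R[a]\subseteq\{c,d\}$.
\item $L(v)$ is a path with ends $c$ and $d$, and $R[b]=\{d\}$ and $R[a]\subseteq\{c,d\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $c\in R[b]$, and that $(v,d)$ is a move with $d\notin R[b]$. Take $a'$ with $d\in R[a']$. By~\eqref{F} applied to $R_{vu}$, any such value has $b\to a'$. Thus $a'\neq a$, so $d\notin R[a]$, and $L(u)$ is a level triangle. However,~\eqref{F} then also gives $a\to a'$, so that $a$ has two arcs out. This contradiction shows that i) holds.

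Suppose now that $c\notin R[b]$. By~\eqref{F}, each neighbour of $c$ in $R[b]$ is the head of an arc from $c$. If there is no such neighbour, then $L(v)$ is a path with ends $c$ and $d$, and $R[b]=\{d\}$. If its middle $\nu$ were in $R[a]$, then $\nu\to d$ and $v$ would be peaked. Thus iii) holds.

Otherwise, take $d\in R[b]$ with $c\to d$. If $L(v)$ is a forked path, or if $R[b]$ contains the heads of two arcs from $c$, then i) holds. In the remaining case $L(v)$ is a triangle and $R[b]=\{d\}$. If its third value $\nu$ were in $R[a]$, then $\nu\to d$ and $v$ would be peaked. Thus ii) holds.
\end{proof}

When i) fails, we say that $(u,b)$ \emph{forces} $(v,d)$ in case ii), and that it is \emph{blocked} in case iii). A move is \emph{bad} if a chain of forced moves, possibly of length zero, leads from it to a blocked move. If such a chain leads from $(u,b)$ to any move $(v,d)$, then, by induction along the chain,
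\begin{equation}\label{chain}
S_{uv}[b]=\{d\}\quad\text{and}\quad S_{uv}[\{t(u),b\}]\subseteq\{t(v),d\}.
\end{equation}
Hence, if $(u,b)$ is bad, then \eqref{chain} holds for some path $v$ with ends $t(v)$ and $d$. We call $v$ a \emph{blocker} of $(u,b)$.

Call a set of moves \emph{safe} if it is closed under forcing, has at most one move at each vertex, and contains no blocked move. By~\eqref{chain}, the moves reachable by forcing from a move which is not bad form a safe set. Suppose a safe set has a move at every vertex where $t$ takes the foot. Make these moves, and give each peaked vertex its peak. Each vertex $v$ then has a value in $\Top(v)$, and Lemmas~\ref{peak} and~\ref{move} show that the result is a solution.

\begin{lemma}\label{level}
Suppose every set $S_Y$ is connected. If $(G,L)$ has a solution, then it has one in which each vertex $v$ takes a value in $\Top(v)$.
\end{lemma}
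\begin{proof}
Let $t$ be a solution, and let $u$ be a forked vertex at which $t$ takes the foot. Suppose that every move at $u$ is bad, and let $Y$ consist of $u$ and one blocker for each of its at most two moves. Let $r\in S_Y$ be equal or adjacent to $t|_Y$. If $r(u)\ne t(u)$, then $(u,r(u))$ is a move, and by~\eqref{chain} the assignments $r$ and $t$ take opposite ends at its blocker, which is impossible. Thus $r(u)=t(u)$. By~\eqref{chain}, $r$ takes an end at each blocker, and this must be the end taken by $t$. Hence $t|_Y$ is isolated in $S_Y$. As $|S_Y|\geq|L(u)|>1$, this is a contradiction.

We now build a safe set $\MM$, starting from the empty set. While there is a vertex $u$ at its foot with no move in $\MM$, choose a move at $u$ which is not bad and add all the moves reachable from it. We need only check that we never reach a move $(v,d)$ when $\MM$ already has a different move $(v,d')$. Take a shortest chain for which this happens, and let $(v',b')$ be the move preceding $(v,d)$. Then $b'\notin R_{vv'}[d']$. As $(v,d')$ is not blocked, Lemma~\ref{move} shows that it forces a move at $v'$ other than $(v',b')$. That move is already in $\MM$, contradicting the choice of the chain. The final set $\MM$ gives the required solution.
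\end{proof}

From now on in this section, assume also that every list is level. Call a vertex \emph{cyclic} if its list is a directed triangle.

\begin{lemma}\label{cyclic}
If $u$ is cyclic and $v\neq u$, then either $R_{uv}=L(u)\times L(v)$, or $v$ is cyclic and $R_{uv}$ is a bijection.
\end{lemma}
\begin{proof}
Call $c\in L(v)$ \emph{partial} if $R_{vu}[c]\ne L(u)$, and suppose there is such a value. For each partial $c$ there is an arc $a\to b$ of $L(u)$ with $c\in R_{uv}[a]\setminus R_{uv}[b]$. By~\eqref{F}, each neighbour of $c$ in $R_{uv}[b]$ is the head of an arc from $c$.

If $L(v)$ has no arcs, then it must be a path, with $c$ as one end and $R_{uv}[b]$ consisting of the other. The middle is then partial, which is impossible as it is not an end. Thus $L(v)$ is a triangle, and each partial $c$ has an arc $c\to c^+$ with $\{c^+\}=R_{uv}[b]$ for some $b$. The third value $\nu$ is then partial, and $\nu^+=c$, as $c^+$ has only one arc in. In turn $c^+$ is partial, and $(c^+)^+=\nu$. Therefore $v$ is cyclic and each of its values is the only image of some value of $u$.
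\end{proof}

We now define our formula. Suppose that one end of each path has been named \emph{light} and the other \emph{heavy}. For a pair $A\subseteq L(u)$, let $K(u,A)$ be the set of paths $z$ for which $S_{uz}[A]$ does not contain the middle of $L(z)$. We allow $z=u$. Call $b\in A$ \emph{costly in $A$} if, for some $z\in K(u,A)$, the set $S_{uz}[b]$ consists of the light end of $z$.

\begin{defn}
The 2-satisfiability formula $\Phi$ has a literal $[u,A]$ for each vertex $u$ and each $A\subseteq L(u)$, whose negation is $[u,L(u)\setminus A]$. Its clauses are
\begin{enumerate}[(C1)]
\item $[u,A]\Rightarrow[v,B]$, whenever $S_{uv}[A]\subseteq B$, including when $u=v$,
\item $[u,\{a,b\}]\Rightarrow[u,\{a\}]$, whenever $b$ is costly in $\{a,b\}$, and
\item $[u,\{a,b\}]\Rightarrow[u,\{b\}]$, whenever $u$ is not cyclic, $a\to b$ is an arc of $L(u)$, and $b$ is not costly in $\{a,b\}$.
\end{enumerate}
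\end{defn}
A solution $t$ gives $[u,A]$ the truth value of the statement $t(u)\in A$. We say that $t$ is \emph{light at} a path $z$ if $t(z)$ is its light end.

\begin{lemma}\label{sound}
If $(G,L)$ has a solution, then it has a solution $t$ which satisfies each clause \textup{(C1)}, and which satisfies each clause \textup{(C2)} or \textup{(C3)} with premise $[u,A]$ unless $t$ is light at some vertex of $K(u,A)$.
\end{lemma}
\begin{proof}
For a vertex $v$ which is not cyclic, let the height of a value be the length of a longest sequence of arcs of $L(v)$ leading to it. Choose $t$ to maximise the sum of the heights of its values at these vertices. The statements for (C1) and (C2) follow from soundness and the definitions.

Suppose $t$ violates a clause (C3), so that $t(u)=a$. The move $(u,b)$ must be bad, as otherwise the moves reachable from it would give a solution with a larger sum. Let $z$ be a blocker. By~\eqref{chain}, $z\in K(u,\{a,b\})$ and $S_{uz}[b]$ consists of the end other than $t(z)$. As $b$ is not costly, that end is heavy, and so $t$ is light at $z$.
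\end{proof}

\begin{lemma}\label{complete}
If $\Phi$ is satisfiable, then $(G,L)$ has a solution.
\end{lemma}
\begin{proof}
We deal first with the cyclic vertices. By Lemma~\ref{cyclic} they fall into classes, each connected by bijections, with no other constraints involving them. In each class choose a vertex $u$ and a value $a\in L(u)$, and give each vertex $v$ of the class the unique value in $S_{uv}[a]$. This satisfies their constraints, so we may ignore the cyclic vertices.

Fix a satisfying assignment of $\Phi$, and call $A\subseteq L(u)$ \emph{true} if $[u,A]$ is true. By (C1), the true sets at each vertex are non-empty, closed under taking supersets and pairwise intersecting. Call $u$ \emph{decided} if some singleton $\{\gamma_u\}$ is true, and give $u$ the value $\gamma_u$. For each $v\neq u$ the set $R_{uv}[\gamma_u]$ is then true, so the constraints between decided vertices are satisfied.

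Let $N$ be the set of the remaining vertices. If $v\in N$, then $L(v)$ has three values and each pair of them is true. The list is not a path, as the light end of a path is costly in the pair of ends. It has no arc, as (C2) or (C3) applies to any arc. Thus $L(v)$ is a triangle on which $g$ is a majority operation.

\begin{claim}\label{absorb}
If $u$ is decided and $v\in N$, then $g$ returns a value in $R_{uv}[\gamma_u]$ whenever its arguments lie in $L(v)$ and at least two of them lie in $R_{uv}[\gamma_u]$.
\end{claim}
To prove this, write $\gamma=\gamma_u$ and $R=R_{uv}$. The true set $R[\gamma]$ has at least two values. Thus, if the claim fails, then $L(v)=\{a,b,c\}$, $R[\gamma]=\{a,c\}$, and $g$ returns $b$ on some ordering of $a,b,c$. Suppose $\nu,\alpha\in L(u)$ are adjacent, with $R[\nu]=\{a,c\}$ and $b\in R[\alpha]$. Applying $g$ to $(\nu,a)$, $(\alpha,b)$ and $(\nu,c)$ in that ordering must give $(\alpha,b)$, and so $\nu\to\alpha$.

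Apply this with $\nu=\gamma$. As $u$ is level, we find that $R_{vu}[b]$ is a singleton $\{\alpha\}$, and that either $L(u)$ is a triangle with $\gamma\to\alpha$, or it is a path with ends $\gamma$ and $\alpha$. In both cases the third value $\nu$ is adjacent to $\alpha$ without $\nu\to\alpha$. Therefore $R[\nu]$ is a proper subset of $\{a,c\}$, say $\{a\}$. With $A=\{\gamma,\alpha\}$, we have
\[
R_{vu}[b]=\{\alpha\}\quad\text{and}\quad R_{vu}[\{b,c\}]\subseteq A.
\]
Now $A$ is true and $\{\alpha\}$ is not. If $L(u)$ is a triangle, then (C3) shows that $\alpha$ is costly in $A$. If it is a path, then (C2) shows that $\gamma$ is not the light end, so again $\alpha$ is costly in $A$. By the displayed relations, the vertex which makes $\alpha$ costly in $A$ also makes $b$ costly in $\{b,c\}$. Then (C2) makes $\{c\}$ true, contradicting $v\in N$. This proves Claim~\ref{absorb}.

The constraints between vertices of $N$ are preserved by a majority operation. For such constraints, any assignment to at most two vertices which survives the restoration of consistency extends to a solution~\cite{JCC}. In particular, each member of $S_{vv'}$, for $v,v'\in N$, extends to a solution on $N$.

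It remains to meet the requirements that $v$ takes a value in $R_{uv}[\gamma_u]$, for $u$ decided and $v\in N$. Each of these asks for a value in a true set. If $B$ is true at $v$ and $B'$ is true at $v'$, then $S_{vv'}[B]$ is true and so meets $B'$. Thus any two requirements are met by some solution on $N$. Given a set of three or more requirements, take by induction three solutions on $N$, each meeting all the requirements except possibly a different one. By Claim~\ref{absorb}, applying $g$ to them gives a solution on $N$ which meets them all.
\end{proof}

\section{Proof of the main results}
We keep the tidy instance $(G,L_0)$ and the sets $P$ and $\sigma$ fixed, and suppose that $P$ is not empty. Let $T$ be the set of ordered pairs $(c,d)$ with $\{c,d\}\in P$. We measure our progress as follows.

\begin{defn}
A \emph{probe} is a function $p:T\to V(G)$. It is \emph{live} if $c,d\in L(p(c,d))$ for each $(c,d)\in T$. A solution $t$ \emph{matches} $p$ if $t(p(c,d))=c$ for each $(c,d)\in T$. A \emph{state} is a sound system together with a set $W$ of live probes which contains every live probe matched by a solution of $(G,L)$. Its \emph{size} is $|W|$.
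\end{defn}
We \emph{restrict} a state by shrinking some lists, restoring consistency and discarding from $W$ the probes which are no longer live. The result is a state, unless a list becomes empty, in which case we regard it as having size zero and no solution.

Our use of probes rests on one observation. Let $a,b\in L(u)$ be distinct and non-adjacent, with source $(w,x,y)$. Take $\{c,d\}\in P$ conflicting with $\{x,y\}$, labelled so that $\{M_{xc},M_{yd}\}=\{0,1\}$. Then
\begin{equation}\label{one}
\text{for each }v\neq w,\text{ exactly one of }(x,c)\text{ and }(y,d)\text{ lies in }H_{wv}.
\end{equation}
For $r\in S_Y$, let $W_r$ be the set of probes remaining after the state is restricted by fixing $Y$ to take the values $r$.

\begin{lemma}\label{apart}
If $r,r'\in S_Y$ are distinct and not adjacent, then no solution extending $r'$ matches a probe in $W_r$.
\end{lemma}
\begin{proof}
Take $u\in Y$ where $a=r(u)$ and $b=r'(u)$ are distinct and not adjacent, and use the notation of~\eqref{one}. Let $p\in W_r$ and $v=p(d,c)$. Fixing $r$ fixes $w$ to $x$ and leaves $c$ and $d$ in the list of $v$, so $v\neq w$ and $(x,c)\in H_{wv}$. A solution extending $r'$ gives $w$ the value $y$, so by~\eqref{one} it does not give $v$ the value $d$.
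\end{proof}

The next lemma provides the branching with a bounded number of cases.

\begin{lemma}\label{branch}
Consider a state in which every list is connected, level and of size at most three. Suppose that $W\ne\emptyset$ and that no vertex lies in the image of more than $|W|/10$ of its probes. Then, in polynomial time, we can either conclude that $(G,L)$ has a solution, or find at most $8|T|+4$ restrictions of size at most $0.9|W|$ such that, if $(G,L)$ has a solution, then so does one of these restrictions.
\end{lemma}
\begin{proof}
We first name the light ends. Let $z$ be a path with ends $a$ and $b$, and take $w,x,y,c,d$ as in~\eqref{one}. Let $W^a$ consist of the probes $p\in W$ for which $v=p(c,d)$ satisfies $v=w$ or $(x,c)\in H_{wv}$. Define $W^b$ in the same way using $(y,d)$. By~\eqref{one}, $|W^a|+|W^b|\leq1.1|W|$. Let the light end be one with the smaller set, and call that set $W_z$. Let the \emph{kind} of $z$ be $((c,d),c)$ if $a$ is light, and $((c,d),d)$ if $b$ is light. There are at most $2|T|$ kinds, and we have the following properties.
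\begin{enumerate}[(P1)]
\item $|W_z|\leq0.55|W|$.
\item After $z$ is fixed to its heavy end, no probe in $W_z$ is live.
\item If $z$ has kind $(\tau,e)$ and a solution $t$ is light at $z$, then $t(p(\tau))\ne e$ for each $p\in W\setminus W_z$.
\end{enumerate}

Construct $\Phi$. By Lemma~\ref{complete} we are done if it is satisfiable. Otherwise, its implication graph, whose steps are the clauses and their contrapositives, contains a walk from some literal to its negation and a walk back~\cite{APT}. Suppose $(G,L)$ has a solution, and take $t$ from Lemma~\ref{sound}. One of the two walks begins with a literal which is true for $t$ and ends with one which is false. We will find at most $4|T|+2$ restrictions for each walk, depending only on the walk, so that in this event one of them retains $t$.

Consider then such a walk. Call a step \emph{forward} if it is a clause (C2) or (C3), and \emph{backward} if it is the contrapositive of one. Its \emph{premise} is the premise $[u,A]$ of that clause. Going along the walk, write down the vertices of $K(u,A)$ for each forward or backward step. This gives a sequence $z_1,\ldots,z_k$, possibly with repetitions, whose entries we call forward or backward according to their step.

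\begin{claim}\label{lambda}
There are truth values $\lambda_0,\ldots,\lambda_k$, with $\lambda_0$ true and $\lambda_k$ false, such that the following holds whenever $t$ is not light at $z_i$. If $\lambda_{i-1}$ is true, then so is $\lambda_i$. Moreover, $t(z_i)$ is the heavy end if $z_i$ is forward and $\lambda_i$ is true, or if $z_i$ is backward and $\lambda_i$ is false.
\end{claim}
To prove this, let $\lambda_0$ be true. If $z_i$ is forward, let $\lambda_i$ say that the premise of its step holds and that $t$ is light at no entry of that step up to and including $z_i$. If $z_i$ is backward, let $\lambda_i$ say that the premise of its step fails or that $t$ is light at some later entry of that step.

By Lemma~\ref{sound}, $t$ satisfies each step which has no entry where $t$ is light. It follows that, if $z_i$ is the last entry of its step and $\lambda_i$ is true, then the literal ending that step is true. So then is each subsequent literal, up to the start of the next step with any entries or the end of the walk. The same holds for the initial literals of the walk. Hence $\lambda_k$ is false. It also follows that, if the literal starting a step is true and $t$ is not light at its first entry $z_i$, then $\lambda_i$ is true. Within a step, the implication from $\lambda_{i-1}$ to $\lambda_i$ is immediate. Finally, in each of the last two cases of the claim the premise holds, so $t(z_i)$ is not the middle by the definition of $K(u,A)$. This proves Claim~\ref{lambda}.

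For a set $I$ of entries, let $W(I)$ be the union of the sets $W_{z}$ over those entries. Divide the sequence greedily into consecutive \emph{full} blocks, each a shortest stretch $I$ with $|W(I)|\geq0.2|W|$, followed by a possibly empty \emph{short} block with $|W(I)|<0.2|W|$. By (P1), every block has $|W(I)|\leq0.75|W|$. Call a full block forward if its forward entries $I'$ satisfy $|W(I')|\geq0.1|W|$, and backward otherwise. In the second case its backward entries satisfy this inequality.

We have two types of restriction. Given a block $I$ and a kind $(\tau,e)$, we may delete $e$ from the list of $p(\tau)$ for each $p\in W\setminus W(I)$. This gives size at most $0.75|W|$. By (P3), if $t$ is light somewhere in $I$, then one of these $2|T|$ restrictions retains $t$. Alternatively, we may \emph{pin} a full block, by fixing to their heavy ends all its forward entries if it is forward, or all its backward entries if it is backward. By (P2), this gives size at most $0.9|W|$.

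We now choose at most two blocks, and take all the restrictions of the first type for them. We may then suppose that $t$ is light nowhere in these blocks, and apply Claim~\ref{lambda}.
\begin{itemize}
\item If there is no full block, choose the short block. As $\lambda_0$ is true and $\lambda_k$ is false, no further case arises.
\item If the first full block is forward, choose it. Then $\lambda_i$ is true throughout this block, so pinning it retains $t$.
\item If the last full block is backward, choose it and the short block. Then $\lambda_i$ is false throughout these blocks, so pinning the full block retains $t$.
\item Otherwise, some backward block is immediately followed by a forward block. Choose these two, and let $z_j$ be the last entry of the backward block. If $\lambda_j$ is false, then $\lambda_i$ is false throughout the backward block. If $\lambda_j$ is true, then $\lambda_i$ is true throughout the forward block. Thus pinning one of the two blocks retains $t$.
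\end{itemize}
In each case we have used at most $4|T|+2$ restrictions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If some pure family of sets of size at most three is not tame, then we apply Lemma~\ref{hard}. Suppose they are all tame. It is enough to solve tidy instances, and we show by induction on $|P|$ that this can be done in polynomial time. If $P$ is empty, then each list has at most one value and there is nothing to do.

Otherwise, begin with all the assignments to at most three vertices which respect the lists and the constraints, restore consistency, and let $W$ consist of all the live probes. We decide whether the lists of a state admit a solution by repeatedly applying the first of the following rules which is applicable, answering no if a list becomes empty. To \emph{branch} is to solve the named problems recursively and answer yes if one of them has a solution.

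\begin{enumerate}[(R1)]
\item If $W=\emptyset$, then no solution matches a live probe. So, for each solution, there is some $(c,d)\in T$ such that it gives $c$ to no vertex whose list contains both $c$ and $d$. Branch over $(c,d)\in T$, deleting $c$ from all such lists. These instances are tidy and have fewer pairs than $P$, so we solve them by induction.

\item If some $S_Y$ is disconnected and $|W_r|\leq|W|/2$ for every $r\in S_Y$, then branch over $r\in S_Y$.

\item If some $S_Y$ is disconnected, take $r_0\in S_Y$ with $|W_{r_0}|>|W|/2$, and let $C$ be its component. For each $r\in S_Y\setminus C$, solve recursively the restriction to $r$, with the set of probes $W_r\setminus W_{r_0}$. This is a state by Lemma~\ref{apart}. If one of these has a solution, answer yes. Otherwise every solution restricts to a member of $C$. Replace $S_Y$ by $C$, delete $W_r$ from $W$ for each $r\in S_Y\setminus C$, restore consistency, discard any probes which are not live, and continue. By Lemma~\ref{apart} we still have a state.

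\item If some list is not level, then restrict each list $L(v)$ to $\Top(v)$ and continue. By Lemma~\ref{level} this does not change the answer.

\item If some vertex lies in the image of more than $|W|/10$ of the probes in $W$, then branch over its values. None of those probes remains live.

\item Apply Lemma~\ref{branch}, and either answer yes or branch over the restrictions it gives.
\end{enumerate}

The procedure is correct, and it remains to bound its running time. Each use of (R3) or (R4) removes a member of some $S_Y$. Thus a single call takes polynomial time, apart from the polynomially many calls it makes.

Consider a call to a state of size $s\geq1$. The calls made by (R3) each have size at most $s/2$. Each use of (R3) makes at most $m^3$ calls and then deletes all their probes from $W$, so the sizes of all these calls sum to at most $m^3s$. Apart from these and (R1), we make at most $B=m^3+8|T|+4$ calls, each of size at most $0.9s$. Choose a constant $\ell\geq1$ with $m^32^{1-\ell}+B(0.9)^\ell\leq1/2$. Then the $\ell$th powers of the sizes of the calls sum to at most $s^\ell/2$.

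By induction on $s$, the whole recursion from a state of size $s$ contains at most $s^\ell$ calls of non-zero size. As $s\leq|V(G)|^{|T|}$, we use polynomial time and solve polynomially many tidy instances with fewer pairs. Since $|P|\leq\binom m2$, this completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If the problem with lists of size at most three is NP-complete, then so is the unrestricted problem. By Theorem~\ref{main}, it is therefore enough to reduce the unrestricted problem to polynomially many instances with lists of size at most three.

In any solution, the vertices whose values have diagonal entry $0$ span no clique of size $m+1$, and the others span no independent set of size $m+1$. By the sparse--dense theorem of~\cite{FHKM}, a graph has only polynomially many bipartitions with these two properties, and they can be listed in polynomial time. We may thus assume that each list lies within the rows of $A$ or within the rows of $B$.

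In case i), make the instance tidy. The principal submatrix on a list has a constant diagonal, so by tidiness it does not contain both $0$ and $1$. Hence the list has size at most three.

In case ii), use the algorithms for the matrices $M_i$ to look for solutions which omit some value. For the other solutions, we can choose a representative for every value when making the instance tidy. As $A$ and $B$ contain no $\ast$, the values in any one list then have equal rows in $A$ or in $B$, so there are at most three of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{minord}]
Take a min ordering for $\LL$, and let $f$ and $g$ return their least argument. Then $\LL$ is tame, with $a\to b$ exactly when $b<a$. Use rules (R1)--(R3), which do not depend on the sizes of the lists, with the same bound on the running time. We show that, if none of them applies, then giving each vertex the least value in its list is a solution.

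Let $u\neq v$. Join two members of $R_{uv}$ if, in each coordinate, their values are equal or form a pair in $\sigma$. As $S_{uv}$ is connected, it lies in a single component $C$ of this graph. If $r,r'\in C$ are joined, then $\min(r,r')$ lies in $C$ and is equal or joined to each of them. Call it a \emph{descent} to pass from a member of $C$ to a coordinatewise smaller member joined to it.

If $a\to b$ and $a\to b'$ are distinct pairs in $\sigma$ within one list, then $\{b,b'\}\in\sigma$, by Lemma~\ref{turn}~i). Therefore any two descents from one member of $C$ lead to members which are equal or joined, and each of these is equal to, or descends to, their minimum. By induction, all maximal sequences of descents from a member of $C$ end at the same place. This place is the same for members which are joined, so it is a least member of $C$. As $S_{uv}\subseteq C$ projects onto both lists, this member is $(\min L(u),\min L(v))$, which therefore lies in $R_{uv}$.
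\end{proof}

\end{document}
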